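\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newenvironment{pf}[1]{\medskip\noindent{\bf Proof of #1.}}{\qed\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZC}{Z_{\mathcal C}}
\newcommand{\ZR}{Z_{\mathcal R}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sign}{sign}

\title{Hardness and Tractability of Determinant Criteria for the Preclusion of Multistationarity in Networks of Interacting Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

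\begin{document}
\maketitle

\begin{abstract}
Determinant criteria for injectivity are a standard way of ruling out multiple steady states in a reaction network, but the determinants have exponentially many terms. We study whether the criteria can be decided without expanding them. We prove that they are coNP-complete for weakly reversible bimolecular networks, with mass-action as well as with general monotone kinetics. The mass-action criterion is coNP-complete even for reversible bimolecular networks of deficiency zero. For general kinetics we then give exact algorithms that allow conservation laws. If the stoichiometric matrix is unimodular, injectivity is decided in randomized time $2^k$ times a polynomial, where $k$ is the size of the largest indecomposable module of the stoichiometry. This holds for every pattern of activation and inhibition. For series--parallel stoichiometry the algorithm is deterministic and polynomial. Finally, networks whose DSR-graph has bounded treewidth are tractable if they are reversible or unimodular, and coNP-complete in general.
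\end{abstract}

\section{Introduction}

Whether a network of interacting species can have several steady states often depends only on which reactions take place and which species influence them. This is useful because rate functions are rarely known. The most widely used tool of this kind is \emph{injectivity}: if the species formation rate function is injective on each stoichiometric class, then no class contains two positive steady states. Injectivity was characterized for open networks with mass-action kinetics by Craciun and Feinberg \cite{CF1}. It was studied for general kinetics in \cite{BDB}, and under the name of concordance in \cite{SF1}.

Wiuf and Feliu \cite{WF} gave these results a common form that allows conservation laws and arbitrary influences: a network is injective exactly when the nonzero coefficients of one determinant share a sign. See also \cite{BP,MFR}. They proposed this as a practical test, and noted that time or memory limits the expansion for larger networks. Conditions on the species-reaction graph \cite{CF2,BC,SF2} avoid the expansion, but they are only sufficient. The question that remains is whether the exact criterion can be decided efficiently, and for which networks.

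Our first result is that it cannot be in general, unless P${}={}$NP (Theorem~\ref{hard}). Hardness already occurs for weakly reversible bimolecular networks in which only three reactions have two reactant molecules. For these networks it is also NP-complete to decide whether some monotone kinetics is bistable. Unless NP${}={}$coNP, injectivity therefore has no characterization by graphical certificates that can be checked in polynomial time.

Our second result locates the difficulty. For general kinetics it comes from large indecomposable pieces of the space of steady-state fluxes or of the conservation laws. If the stoichiometry is unimodular and these pieces are small, then injectivity is decidable in randomized polynomial time, however complicated the regulation is (Theorem~\ref{modular}). The analogous statement for mass action is false unless the criterion is easy for all networks. Our third result determines the effect of bounding the treewidth of the DSR-graph (Theorems~\ref{tw} and~\ref{twhard}). One case is left undecided and is described in Section~\ref{sec:graph}.

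For unrestricted matrices, hardness follows from that of recognizing $P$- and $P_0$-matrices \cite{Cox,Tse}. That argument gives no control over molecularity, reversibility or treewidth. Hardness is also known for the different problem of detecting autocatalysis \cite{AFMS,BK}. Our reductions start from the directed disjoint paths problem \cite{FHW} and from one-in-three satisfiability \cite{Sch}.

The algorithms build on the solution of P\'olya's permanent problem \cite{RST,McC}. Iwata and Kakimura \cite{IK} used that solution in a related way for rectangular sign patterns. The idea of comparing a permanent with a determinant modulo $4$ is taken from Bj\"orklund, Husfeldt and Kaski \cite{BHK}, who build on \cite{Val,VY}. Our addition is a correction formula for the numerical cancellations caused by the stoichiometry. Evaluating determinants and permanents along a tree decomposition is a standard technique \cite{CMR}.

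Section~\ref{sec:not} fixes notation and Section~\ref{sec:crit} recalls the criteria. Section~\ref{sec:hard} treats bimolecular networks, Section~\ref{sec:mod} modular stoichiometry, and Section~\ref{sec:tw} bounded treewidth. Section~\ref{sec:graph} relates the results to graphical criteria. The proofs are collected in the Appendix.

\section{Notation}\label{sec:not}

We write $B_{I,J}$ for the submatrix of $B$ with rows $I$ and columns $J$, $|B|$ for the matrix of absolute values, and $\per B$ for the permanent. A \emph{term} of a square matrix is a nonzero summand in the Leibniz expansion of its determinant. Signs are identified with $0,\pm1$.

A matrix of rank $s$ is \emph{unimodular} if its nonzero $s\times s$ minors all have the same absolute value. A nonzero vector of a subspace is \emph{elementary} if its support is minimal. A subspace is unimodular if its elementary vectors are multiples of vectors with entries $0,\pm1$. By Cramer's rule, the kernel and the image of a unimodular matrix are unimodular.

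Input matrices have integer entries, and ``poly'' denotes a polynomial in the length of the input.

\section{Networks and determinant criteria}\label{sec:crit}

A network has species $S_1,\dots,S_n$ and reactions $y_j\to y_j'$, $j=1,\dots,m$. Its stoichiometric matrix $A=(a_{i,j})$ has columns $y_j'-y_j$ and rank $s\ge1$. A kinetics $K$ gives the system $\dot c=AK(c)$.

The network is \emph{bimolecular} if every complex has at most two molecules, and \emph{fully open} if it contains the reactions $0\rightleftharpoons S_i$ for all $i$. It is \emph{reversible} if it contains the reverse of each reaction, and \emph{weakly reversible} if each reaction lies on a directed cycle of complexes.

An \emph{influence specification} is an $m\times n$ sign matrix $Z=(z_{j,i})$. The class $\K(Z)$ consists of the kinetics for which $K_j$ is strictly increasing, strictly decreasing or constant in $c_i$ according to whether $z_{j,i}$ is $+$, $-$ or $0$. Two specifications are distinguished:
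\[
(\ZC)_{j,i}=\sign(y_{j,i}),\qquad (\ZR)_{j,i}=-\sign(a_{i,j}).
\]
We write $\ZR\preceq Z$ if $Z$ agrees with $\ZR$ wherever $\ZR$ is nonzero. Power-law kinetics with kinetic order $V$ have the form $K_j=k_j\prod_ic_i^{v_{j,i}}$. Mass action is the case $v_{j,i}=y_{j,i}$.

The matrix $A$ is \emph{injective} over a class of kinetics if $AK(a)\ne AK(b)$ for all $K$ in the class and all distinct positive $a,b$ with $a-b\in\im A$. Injectivity over $\K(\ZC)$ is equivalent to concordance \cite{SF1}, \cite[Section 12]{WF}.

Let $Z_X=(z_{j,i}x_{j,i})$, where the $x_{j,i}$ are indeterminates, and put
\[
p(X)=\sum_{\#I=\#J=s}\det(A_{I,J})\det((Z_X)_{J,I}).
\]

\begin{theorem}[{\cite[Sections 5 and 8--10]{WF}}]\label{WF}
\
\begin{enumerate}[(i)]
\item $A$ is injective over $\K(Z)$ if and only if $p\ne0$ and all nonzero coefficients of $p$ have the same sign.
\item $A$ is injective over the power-law kinetics with kinetic order $V$ if and only if the products $\det(A_{I,J})\det(V_{J,I})$, $\#I=\#J=s$, are not all zero and the nonzero ones have the same sign.
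\item If $L$ and $R$ have full row rank, $\ker L=\im A$ and $\ker R=\ker A$, then the determinant of $\binom{L}{RZ_X}$ is a nonzero constant times $p(X)$.
\end{enumerate}
\end{theorem}

Each monomial of $p$ corresponds to a \emph{matching}, that is, a bijection $\mu\colon I\to J$ with $z_{\mu(i),i}\ne0$ for all $i\in I$. If $s=n$, its coefficient is $(-1)^n\det M_\mu$, where
\begin{equation}\label{Mmu}
\text{the $i$-th column of $M_\mu$ is }-z_{\mu(i),i}\,A_{*,\mu(i)}.
\end{equation}

\begin{proposition}\label{conp}
The conditions in Theorem~\ref{WF}(i) and (ii) define problems in coNP.
\end{proposition}

For open networks, failure of the criterion has a dynamical meaning. The following is a variant of the converse statements in \cite{SF1,BP}.

\begin{proposition}\label{bistable}
If a fully open network is not injective over $\K(\ZC)$, then some smooth kinetics in $\K(\ZC)$ has two exponentially stable positive steady states. The rates of the reactions $0\rightleftharpoons S_i$ can be taken to be of mass-action type.
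\end{proposition}

\section{Bimolecular networks}\label{sec:hard}

Let $D$ be a directed graph without loops and with four distinct vertices $s_1,t_1,s_2,t_2$. A \emph{linkage} is a pair of vertex-disjoint directed paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$. Deciding whether a linkage exists is NP-complete \cite{FHW}. We may assume that no arc leaves $t_1$ or $t_2$.

\begin{example}\label{ND}
The network $\mathcal N_D$ has a species $U$ for each vertex $u$ of $D$, and one further species $S_0$. It has the flows $0\rightleftharpoons U$ for all species, a conversion $U\to W$ for each arc $uw$, and the reactions
\begin{gather}
S_0\to2S_1,\qquad T_1+S_2\to0,\qquad T_2+S_0\to0,\label{core}\\
2S_1\to0,\qquad 0\to T_1+S_2,\qquad 0\to T_2+S_0.\label{extra}
\end{gather}
The reactions \eqref{extra} serve only to make the network weakly reversible. Cycles of conversions are positive feedback loops of gain one, and they do not affect injectivity. A positive loop of gain two must use all three reactions \eqref{core}, and so it contains a linkage.
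\end{example}

\begin{theorem}\label{hard}
Each of the following problems is coNP-complete.
\begin{enumerate}[(i)]
\item Injectivity of a fully open, weakly reversible, bimolecular network in which at most three reactions have two reactant molecules. This holds both over $\K(\ZC)$ and over mass-action kinetics.
\item Injectivity over $\K(Z)$ of a fully open network of conversions $U\to W$, where $Z$ is $\ZC$ with two inhibitions added. Here $A$ is unimodular.
\item Injectivity over mass-action kinetics of a reversible bimolecular network of deficiency zero.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{bistable}, part (i) gives:

\begin{corollary}
For the networks in Theorem~\ref{hard}(i), it is NP-complete to decide whether some kinetics in $\K(\ZC)$ has two positive steady states. The same holds for two stable positive steady states.
\end{corollary}

\section{Networks with modular stoichiometry}\label{sec:mod}

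By Theorem~\ref{WF}(iii), the criterion depends on $A$ only through the subspaces $\ker A$ and $\im A$. The first describes the steady-state fluxes, and the second is cut out by the conservation laws. We break both into pieces.

Let $W\subseteq\R^E$ be a subspace and $E=E_1\cup E_2$ a partition into nonempty sets. Put $W'=(W\cap\R^{E_1})\oplus(W\cap\R^{E_2})$. We can \emph{split} $W$ in two situations.
\begin{enumerate}[(a)]
\item If $W'=W$, the pieces are the two summands.
\item If $W'$ has codimension one in $W$ and $\#E_1,\#E_2\ge2$, choose a linear form $y$ on $W$ with kernel $W'$. The pieces are $W_l=\{(w|_{E_l},y(w)):w\in W\}$, $l=1,2$. They share the \emph{auxiliary} coordinate $y$.
\end{enumerate}
These are the $1$-sum and the $2$-sum of matroid theory. A split can be found in polynomial time if one exists. Pieces with at least four coordinates that cannot be split are the $3$-connected components of the matroid of $W$, and they do not depend on the order of splitting \cite{CE,Tru}.

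\begin{definition}
Split $\ker A$ and $\im A$ for as long as possible. The resulting pieces are the \emph{modules} of $A$. The \emph{module size} of $A$ is the largest number of coordinates in a module. If it is at most three, $A$ is called \emph{series--parallel}.
\end{definition}

\begin{example}\label{phos}
Consider sequential phosphorylation with $q$ sites,
\[
S_{l-1}+E\rightleftharpoons C_l\to S_l+E,\qquad S_l+F\rightleftharpoons D_l\to S_{l-1}+F,\qquad l=1,\dots,q.
\]
The space $\ker A$ is a direct sum of $q$ spaces, each given by equations $v_1-v_2=v_3=v_4=v_5-v_6$. These split into pieces with at most three coordinates. Up to signs, the conservation laws are the rows of the incidence matrix of a multigraph whose vertices are the two enzymes, the substrate and a ground vertex. No edge joins the two enzymes, so this graph is series--parallel. Hence $A$ is series--parallel for every $q$. Adding activations or inhibitions between arbitrary species and reactions changes $Z$, but not the module size.
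\end{example}

The next theorem is our main algorithmic result.

\begin{theorem}\label{modular}
Let $A$ have module size $k$, and let $Z$ be any influence specification.
\begin{enumerate}[(i)]
\item If $k\le3$, injectivity over $\K(Z)$ can be decided in deterministic polynomial time.
\item If $A$ is unimodular, injectivity over $\K(Z)$ can be decided in time $2^k\,\mathrm{poly}$ by a randomized algorithm with error probability at most $1/100$.
\end{enumerate}
\end{theorem}

The algorithm in (ii) evaluates one permanent modulo $4$ and $2^k\,\mathrm{poly}$ determinants. It never expands $p$. Repetition makes the error exponentially small.

\begin{remark}
Theorem~\ref{hard}(ii) shows that the dependence on $k$ cannot be removed, even when there are no conservation laws. The networks used for Theorem~\ref{hard}(iii) are series--parallel. On that class, injectivity is thus polynomial for general kinetics and coNP-complete for mass action.
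\end{remark}

\section{Networks of bounded treewidth}\label{sec:tw}

Let $G(A,Z)$ be the undirected graph underlying the DSR-graph. Its nodes are the species and the reactions, and species $i$ is adjacent to reaction $j$ if $a_{i,j}\ne0$ or $z_{j,i}\ne0$. For mass action we use $G(A,\ZC)$.

\begin{theorem}\label{tw}
Let $G(A,Z)$ have treewidth $w$. Injectivity over $\K(Z)$ can be decided in deterministic time $2^{O(w)}\,\mathrm{poly}$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\ZR\preceq Z$;
\item the network is reversible and $Z=\ZC$;
\item $A$ is unimodular.
\end{enumerate}
\end{theorem}

Conservation laws are allowed in all three cases. In case (i), the proof shows that $A$ is injective exactly when the non-negative integer
\[
\sum_{\#I=\#J=s}\det(A_{I,J})^2\,\bigl(\per(|Z_{J,I}|)^2-\det(Z_{J,I})^2\bigr)
\]
vanishes. Without hypotheses of this kind, small treewidth does not help.

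\begin{theorem}\label{twhard}
There is a constant $w_0$ such that the following problems are coNP-complete on instances of treewidth at most $w_0$.
\begin{enumerate}[(i)]
\item Injectivity over $\K(Z)$, where $A$ has entries $0,\pm1,\pm2$ and each reaction is influenced by a single species.
\item Injectivity over mass-action kinetics of a reversible network whose complexes have at most three molecules.
\end{enumerate}
\end{theorem}

The hardness here is arithmetical, and independent of that in Section~\ref{sec:hard}. The determinant simulates a product of reflections of the plane.

\section{Relationship to graphical criteria}\label{sec:graph}

Suppose that every injective network had a certificate of injectivity that could be checked in polynomial time, such as a labelling or a decomposition of its DSR-graph. Then Theorem~\ref{hard}(i) would give NP${}={}$coNP. This explains why the known graphical conditions for irreversible networks are only sufficient.

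Even these conditions can be hard to check. Condition (i) of \cite[Theorem 2.1]{SF2} asks that no even cycle of the species-reaction graph have a stoichiometrically expansive orientation. In $\mathcal N_D$ without the reactions \eqref{extra}, such cycles are exactly the loops of gain two in the proof of Theorem~\ref{hard}(i). Verifying the condition is therefore coNP-hard.

The interaction graph criterion of \cite{Sou} corresponds to $A=I_n$ \cite[Section 14]{WF}. In that case Theorem~\ref{modular}(i) reduces to the algorithm of \cite{RST,McC}. The theorem extends this tractable case to networks with mass transfer and conservation laws.

We have not determined the complexity of injectivity over $\K(\ZC)$ for reversible networks with conservation laws when both the module size and the treewidth are large. We have neither an efficient algorithm nor a hardness proof for that case.

\appendix
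\section{Proofs}

\begin{pf}{Proposition~\ref{conp}}
Two coefficients of opposite sign certify that a criterion fails. The only other way to fail is that all coefficients vanish. We show that this can be tested in polynomial time.

Since $A$ has rank $s$, the matrix $A_{I,J}$ is nonsingular exactly when $I$ is a basis of the rows and $J$ is a basis of the columns. In (i), we thus look for a set of $s$ nonzero positions of $Z$ that is independent both on the species side and on the reaction side. In (ii), $V_{J,I}$ is nonsingular exactly when the unit vectors $e_i$, $i\notin I$, and the rows of $V$ in $J$ form a basis of $\R^n$. The set $I^c\cup J$ must also be a basis of the direct sum of the dual row matroid and the column matroid of $A$. Both questions are linear matroid intersection problems, which are polynomial \cite{Edm}.
\end{pf}

\begin{pf}{Proposition~\ref{bistable}}
The outflows give $s=n$ and a nonzero coefficient of $p$. Hence $p$ has coefficients of both signs. It has degree at most one in each variable, so it vanishes at a positive point.

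Let $A'$ consist of the columns of the reactions other than $0\rightleftharpoons S_i$. We obtain a positive diagonal matrix $H$, a matrix $V$ with the sign pattern of the corresponding rows of $\ZC$, and $\sigma\ne0$, such that $H\sigma=A'V\sigma$. Put $\theta=V\sigma$ and $k_j=\theta_j/(e^{\theta_j}-1)$, with $k_j=1$ if $\theta_j=0$. Choose a positive vector $b$ so large that $a=b+\sigma$ and $g=Hb-A'k$ are positive.

For each pair with $v_{j,i}>0$, choose a smooth function $\varphi_{j,i}$ on $[0,\infty)$ with positive derivative such that
\[
\varphi_{j,i}(0)=0,\qquad \varphi_{j,i}(b_i)=1,\qquad \varphi_{j,i}(a_i)=e^{v_{j,i}\sigma_i},
\]
and such that the derivative is at most $\varepsilon$ at $a_i$ and at $b_i$. Let $K_j=k_j\prod_i\varphi_{j,i}(c_i)$. Then $K(b)=k$ and $K(a)-K(b)=\theta$. So $g-Hc+A'K(c)$ vanishes at $a$ and at $b$. Its Jacobian at these points is $-H+O(\varepsilon)$, which is stable for small $\varepsilon$.
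\end{pf}

The hardness proofs use two lemmas.

\begin{lemma}\label{cycles}
Suppose the $u$-th column (or row) of a square matrix is $\alpha_ue_u-\beta_ue_{\phi(u)}$, with $\phi(u)\ne u$. Draw an arc $u\to\phi(u)$ whenever $\beta_u\ne0$. Then the determinant is
\[
\prod_{u\text{ on no cycle}}\alpha_u\ \prod_{\text{cycles }\gamma}\Bigl(\prod_{u\in\gamma}\alpha_u-\prod_{u\in\gamma}\beta_u\Bigr).
\]
\end{lemma}

\begin{pf}{Lemma~\ref{cycles}}
The cycles are disjoint, and a contributing permutation is a product of some of them. A cycle $\gamma$ of length $l$ contributes $(-1)^{l-1}\prod_{u\in\gamma}(-\beta_u)=-\prod_{u\in\gamma}\beta_u$.
\end{pf}

A \emph{form system} assigns to each of the variables $x_1,\dots,x_N$ two integer linear forms $f_u^0,f_u^1$, such that the determinant of $(f_1^0,\dots,f_N^0)$ is positive. The form $f_u^1$ may be zero. A \emph{selection} picks one form for each $u$. The system is \emph{negative} if some selection has negative determinant.

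For a form $f=\sum\lambda_ux_u$, define the complex
\[
[f]=\sum_{\lambda_u>0}\lambda_uX_u+\sum_{\lambda_u<0}|\lambda_u|\bar X_u.
\]

\begin{lemma}\label{forms}
Consider a form system.
\begin{enumerate}[(i)]
\item For each nonzero form $f$ of $x_u$, take a reaction with reaction vector $-f$, influenced positively by species $u$ alone. The resulting pair $(A,Z)$ is injective if and only if the system is not negative.
\item If $\det(f_u^0+f_u^1)_u\le0$, the system is negative. Otherwise the network
\[
X_u+\bar X_u\rightleftharpoons0,\qquad [f_u^0]\rightleftharpoons[-f_u^1],\qquad u=1,\dots,N,
\]
has deficiency zero, and it is injective over mass-action kinetics if and only if the system is not negative.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma~\ref{forms}}
(i) Here $s=N$, and the matrices \eqref{Mmu} are the matrices of the selections.

(ii) By multilinearity, $\det(f_u^0+f_u^1)_u$ is the sum of the determinants of all selections. One of these is positive, which gives the first claim.

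Write the $2N$ reaction pairs as $y_j\rightleftharpoons y_j'$, and let $A_0$ have columns $y_j'-y_j$. Consider a matrix whose $j$-th row is $y_j$ or $-y_j'$. It is singular unless it contains all the rows $X_u+\bar X_u$. If it does, subtracting multiples of these rows replaces $\bar X_u$ by $-X_u$ in the other rows. This turns $[f_u^0]$ into $f_u^0$ and $-[-f_u^1]$ into $f_u^1$. So its determinant is that of a selection, up to one overall sign.

Summing over the choices gives $\det A_0=\pm\det(f_u^0+f_u^1)_u\ne0$. The reaction pairs are thus independent, and the deficiency is zero. A nonzero product in Theorem~\ref{WF}(ii) uses exactly one direction of each pair. It equals $\det A_0$ times the determinant of the corresponding matrix with rows $y_j$ or $-y_j'$. The claim follows.
\end{pf}

When the first alternative of Lemma~\ref{forms}(ii) occurs, a reduction outputs the fixed non-injective network $X\rightleftharpoons2X$.

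\begin{pf}{Theorem~\ref{hard}}
Membership in coNP is Proposition~\ref{conp}. In each case we construct an instance that is injective exactly when $D$ has no linkage.

(i) Take $\mathcal N_D$. Every complex can be reached from $0$ and leads back to $0$, so the network is weakly reversible. The outflows give $s=n$ and a matching with $M_\mu=I_n$.

For any matching, $M_\mu$ has the form in Lemma~\ref{cycles}, with all $\alpha_u>0$. The pair $(\alpha,\beta)$ is $(1,1)$ for a conversion and $(1,2)$ for $S_0\to2S_1$. It is $(1,-1)$ for the other two reactions in \eqref{core}, where the arc points to the other reactant. For the outflows and for $2S_1\to0$ we have $\beta=0$. Hence $\det M_\mu<0$ requires a cycle on which the product of the $\beta_u$ is $2$.

Such a cycle contains $S_0\to S_1$, and therefore also $T_2\to S_0$, the only arc into $S_0$. Each reaction is used at most once, so for the sign to be positive the cycle must contain $T_1\to S_2$ or $S_2\to T_1$. The latter is impossible, because the only arc out of $T_1$ would use the same reaction again. The remaining arcs are conversions, and they form a linkage. So without a linkage the network is injective over $\K(\ZC)$, and in particular over mass-action kinetics.

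Conversely, given a linkage, match the species on the resulting cycle to the reactions along it, and all other species to their outflows. Then $\det M_\mu=-1$. The reactant matrix of the chosen reactions has $\mu$ as its only term. Indeed, all but two of these reactions have a single reactant, which leaves $T_1$ and $T_2$ for the remaining two. So the corresponding product in Theorem~\ref{WF}(ii) has the opposite sign to that of the outflows. The network is not injective for either class of kinetics.

(ii) Take the conversions and flows of $D$. Let $T_2$ inhibit $0\to S_1$, and let $T_1$ inhibit $0\to S_2$. The matrix $A$ is totally unimodular, being an incidence matrix with one row removed. The two inhibitions give arcs $T_2\to S_1$ and $T_1\to S_2$ with $(\alpha,\beta)=(0,-1)$. A cycle containing none, one or both of them contributes the factor $0$, $1$ or $-1$, respectively. So a negative determinant requires a linkage. A linkage, completed by outflows, gives determinant $-1$.

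(iii) We build a form system. Let $u\ne t_1,t_2$ be a vertex with out-neighbours $v_1,\dots,v_d$. Introduce variables indexed by $u_0=u,u_1,\dots,u_d$, with
\[
f^0_{u_{l-1}}=x_{u_{l-1}}-x_{u_l},\qquad f^1_{u_{l-1}}=x_{u_{l-1}}-x_{v_l}\qquad(l=1,\dots,d),
\]
and $f^0_{u_d}=x_{u_d}$, $f^1_{u_d}=0$. For the two remaining vertices put
\[
f^0_{t_1}=x_{t_1},\quad f^1_{t_1}=x_{t_1}+x_{s_2},\qquad f^0_{t_2}=x_{t_2},\quad f^1_{t_2}=x_{s_1}.
\]
The forms $f^0$ have determinant $1$. By Lemma~\ref{cycles}, a cycle of a selection contributes $0$ if it avoids $t_1$ and $t_2$. It contributes $2$ if it contains only $t_1$, $1$ if it contains only $t_2$, and $-1$ if it contains both. A cycle through both gives a linkage. Conversely, a linkage gives such a cycle, and selecting $f^0$ for all other variables gives determinant $-1$. So the system is negative exactly when a linkage exists.

Every form has at most two nonzero coefficients, each equal to $\pm1$. The network of Lemma~\ref{forms}(ii) is therefore bimolecular. For it, $\im A$ is the whole space and $\ker A$ is a direct sum of spaces with two coordinates, so it is also series--parallel.
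\end{pf}

\begin{pf}{Theorem~\ref{modular}}
\emph{Step 1: equations for the modules.} Split $W=\ker A$ or $W=\im A$ into modules. Each original coordinate lies in one module, and each auxiliary coordinate lies in two. The auxiliary coordinates are the edges of a forest whose vertices are the modules. For each module $g$, compute by Gaussian elimination a matrix $R_g$ of full row rank, containing an identity matrix, whose kernel is the module.

In a split of type (b), $W$ consists of the pairs of vectors of $W_1$ and $W_2$ that agree in $y$. Moreover, $y$ is determined by the other coordinates, and $\dim W=\dim W_1+\dim W_2-1$. By induction, the equations of all modules together are independent, their auxiliary columns are independent, and eliminating the auxiliary coordinates leaves independent equations for $W$.

If $W$ is unimodular, we scale $y$ to be $1$ on some elementary vector $w$ with entries $0,\pm1$. Such a vector can be found in any basis of elementary vectors. Then both pieces are unimodular. Indeed, an elementary vector of $W_1$ with $y=0$ is elementary in $W$. One with $y=1$ combines with $w|_{E_2}$ to an elementary vector of $W$, and so has entries $0,\pm1$. The same holds for $W_2$. Thus, in case (ii), each $R_g$ is an integer matrix whose maximal minors are $0,\pm1$.

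\emph{Step 2: one square matrix.} Let $M(X)$ be the matrix of the following linear system in $\sigma\in\R^n$, $v\in\R^m$ and the auxiliary coordinates. It consists of the module equations for $\sigma\in\im A$, the module equations for $v\in\ker A$, and the $m$ equations
\begin{equation}\label{link}
v_j-\sum_iz_{j,i}x_{j,i}\sigma_i=0.
\end{equation}
The matrix is square. Eliminating the auxiliary coordinates and $v$ leaves a matrix $\binom{L}{RZ_X}$ as in Theorem~\ref{WF}(iii). So $\det M$ is a nonzero constant times $p$.

Expand $\det M$ by the Laplace rule along the row blocks of the modules and the single rows \eqref{link}. A summand is an \emph{allocation}: it gives one column to each row \eqref{link}, and to each module $g$ a set $S_g$ of its columns, with as many elements as $R_g$ has rows.

The monomial of a matching $\mu\colon I\to J$ determines the columns of the rows \eqref{link}. It leaves to the modules the columns $\sigma_i$ with $i\notin I$, the columns $v_j$ with $j\in J$, and all auxiliary columns. There is at most one way to distribute the auxiliary columns. At a leaf of the forest, the required size of $S_g$ decides whether $g$ takes its auxiliary column, and we can then remove the leaf and continue. Hence the coefficient $c_\mu$ of this monomial in $\det M$ is zero or a single product
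\begin{equation}\label{single}
c_\mu=\pm\prod_g\det(R_g)_{*,S_g}.
\end{equation}

\emph{Step 3: proof of (i).} A matrix $R_g$ with at most three columns that contains an identity matrix has at most one term in each maximal square submatrix. By \eqref{single}, the terms of $M$ then correspond bijectively to the monomials of $p$ with nonzero coefficient. So $A$ is injective exactly when $M$ has a term and all its terms have the same sign. This is the problem of sign-nonsingularity, which is solved in polynomial time in \cite{RST,McC}.

\emph{Step 4: proof of (ii).} Now every $c_\mu$ is $0$ or $\pm1$. Let $p_+$ and $p_-$ be the sums of the monomials with $c_\mu=1$ and $c_\mu=-1$, respectively. Then $A$ is injective if and only if exactly one of $p_+,p_-$ is nonzero. With $Q=p_++p_-$ we have
\begin{equation}\label{pm}
2p_\pm=Q\pm\det M.
\end{equation}
We compute $Q$ modulo $4$. Permanents and determinants agree modulo $2$, so there are integers $\delta_g(S)$ with
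\[
\bigl|\det(R_g)_{*,S}\bigr|=\per\bigl|(R_g)_{*,S}\bigr|+2\delta_g(S).
\]
By \eqref{single}, $Q$ is the sum over all allocations of the monomial times $\prod_g|\det(R_g)_{*,S_g}|$. Substitute the last display and expand. Products containing two factors $2\delta$ vanish modulo $4$, so
\begin{equation}\label{correction}
Q\equiv\per|M|+2\sum_{g}\sum_{S}\delta_g(S)\det M^{g,S}\pmod4.
\end{equation}
Here $|M|$ is $M$ with all numerical coefficients replaced by their absolute values, and $M^{g,S}$ is $M$ without the rows of $g$ and the columns $S$. The expansion first gives $\per|M^{g,S}|$ in the last sum. It may be replaced by the determinant because of the factor $2$. There are at most $2^k$ sets $S$ for each module.

Let $\mathbb F=\Z_2[t]/(h)$ be a field with $2^d$ elements, where $d$ is least with $2^d\ge200s$. Let $\mathbb E=\Z_4[t]/(h)$. Permanents and determinants over $\mathbb E$ can be computed in polynomial time \cite[Section 3]{BHK}. In particular, so can each $\delta_g(S)$ modulo $2$.

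Choose the $x_{j,i}$ uniformly at random in $\mathbb F$ and lift them to $\mathbb E$. Equations \eqref{correction} and \eqref{pm} give the values of $2p_\pm$ in $\mathbb E$, and hence the values of $p_\pm$ in $\mathbb F$. The polynomials $p_\pm$ have coefficients $0,1$ and degree $s$ if nonzero. By the Schwartz--Zippel lemma, the probability that a nonzero one evaluates to zero is at most $2s/2^d\le1/100$. We answer ``injective'' if exactly one of the two values is nonzero.
\end{pf}

\begin{lemma}\label{dp}
Let $B^1,\dots,B^r$, $r\le4$, be integer $n\times m$ matrices supported on the edges of a bipartite graph of treewidth $w$. Let each $d_l$ be either $\det$ or $\per$, with an even number of determinants. Then
\[
\sum_{\#I=\#J=s}\ \prod_{l=1}^rd_l(B^l_{I,J})
\]
can be computed in time $2^{O(w)}\,\mathrm{poly}$.
\end{lemma}

\begin{pf}{Lemma~\ref{dp}}
Consider the algebra over $\Z[t]$ with a generator $\xi^l_v$ of square zero for each node $v$ and each $l$. Generators with the same $l$ anticommute if $d_l=\det$. All other pairs commute. Let $\mathcal E$ be spanned by the monomials whose degrees in the $r$ families have the same parity. Since the number of anticommuting families is even, $\mathcal E$ is a commutative algebra. Put
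\[
F=\prod_l\prod_{\text{edges }ij}(1+b^l_{i,j}\xi^l_i\xi^l_j)\in\mathcal E.
\]
In the $l$-th factor, the monomial on the nodes $I\cup J$ has coefficient $d_l(B^l_{I,J})$. For determinants this holds up to a sign that depends only on $(I,J)$.

For a node $v$, define a linear map $\epsilon_v\colon\mathcal E\to\mathcal E$ as follows. It fixes the monomials that do not involve $v$. It sends $\xi_v^1\cdots\xi_v^r\,f$, where $f$ does not involve $v$, to $tf$ if $v$ is a row and to $f$ if $v$ is a column. It sends all other monomials to zero. Applying all the maps $\epsilon_v$ to $F$ gives a polynomial whose coefficient of $t^s$ is the required sum. The signs are the same in each anticommuting family, so they cancel.

We have $\epsilon_v(fg)=\epsilon_v(f)g$ whenever $g$ does not involve $v$. To eliminate $v$, it therefore suffices to multiply the current factors that involve $v$ and apply $\epsilon_v$ to their product. We use the elimination order of a tree decomposition of width $O(w)$, which can be found in time $2^{O(w)}\,\mathrm{poly}$ \cite{Kor}. Every factor then involves $O(w)$ nodes, and so has $2^{O(w)}$ coefficients of polynomial size.
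\end{pf}

\begin{pf}{Theorem~\ref{tw}}
(i), (ii) In case (i), call $z_{j,i}$ the \emph{available sign} at $(i,j)$ if it is nonzero. In case (ii), keep one direction of each reaction pair. A nonsingular $A_{I,J}$ cannot use both directions, and reversing a reaction changes the sign of its column. So we call $+$ available at $(i,j)$ if $y_{j,i}>0$, and $-$ available if $y'_{j,i}>0$; both may be available. In both cases $-\sign(a_{i,j})$ is available whenever $a_{i,j}\ne0$.

For given $(I,J)$, consider all choices of a bijection $I\to J$ together with an available sign at each of its positions. Give a choice the sign of the bijection times the product of the chosen signs. Let $n_+$ and $n_-$ count the positive and the negative choices. The coefficients of $p$ belonging to $(I,J)$ are $\det(A_{I,J})$ times these signs.

A nonsingular $A_{I,J}$ has a term with the sign of its determinant. Choosing $-\sign(a_{i,j})$ along this term gives a coefficient of sign $(-1)^s$. Hence $A$ is injective if and only if $n_+n_-=0$ for every nonsingular $A_{I,J}$ of size $s$.

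Let $B$ count the available signs at each position, and let $C$ be their sum. Then $\per B_{I,J}=n_++n_-$ and $\det C_{I,J}=n_+-n_-$. So injectivity is equivalent to the vanishing of
\[
\sum_{I,J}\det(A_{I,J})^2\bigl(\per(B_{I,J})^2-\det(C_{I,J})^2\bigr)=4\sum_{I,J}\det(A_{I,J})^2\,n_+n_-.
\]
The left side is computed by two applications of Lemma~\ref{dp}.

(iii) Let $\Delta$ be the common absolute value of the nonzero $s\times s$ minors. Let $N_+$ and $N_-$ be the numbers of positive and negative coefficients of $p$. Lemma~\ref{dp} computes
\begin{align*}
\sum_{I,J}\det(A_{I,J})\det(Z_{J,I})&=\Delta(N_+-N_-),\\
\sum_{I,J}\det(A_{I,J})^2\per|Z_{J,I}|&=\Delta^2(N_++N_-).
\end{align*}
These determine $N_+$ and $N_-$.
\end{pf}

\begin{pf}{Theorem~\ref{twhard}}
We reduce from positive one-in-three satisfiability, which is NP-complete \cite{Sch}. An instance consists of triples of variables. It asks for values $0,1$ of the variables such that each triple sums to $1$.

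\emph{Step 1: a product of reflections.} Assign to each variable $a$ a Gaussian prime $g_a$, and to each triple $T$ a Gaussian prime $g_T$, lying over distinct rational primes congruent to $1$ modulo $4$. By the prime number theorem for arithmetic progressions, these can be taken of polynomial magnitude. The numbers $g/\bar g$ are multiplicatively independent, by unique factorization.

For each variable $a$, take the two Gaussian integers $g_a\prod_{T\ni a}g_T$ and $g_a$. List all of them as $\pi_1,\dots,\pi_q$, and let $\rho=\prod_ag_a\prod_Tg_T$. Consider the equation
\begin{equation}\label{target}
\prod_l(\pi_l/\bar\pi_l)^{\varepsilon_l}=\rho/\bar\rho,\qquad\varepsilon_l\in\{0,\pm1\}.
\end{equation}
The exponent of $g_a$ forces the two exponents belonging to $a$ to be $(1,0)$ or $(0,1)$. The exponent of $g_T$ then expresses the constraint for $T$. So \eqref{target} is solvable exactly when the instance is satisfiable, and every solution has all $\varepsilon_l\in\{0,1\}$.

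Start with $z=1$. For $\pi=1,\pi_1,1,\pi_2,\dots,1,\pi_q$ in turn, choose $\eta\in\{0,\operatorname{Im}(\bar\pi z)\}$ and replace $z$ by
\[
|\pi|^2z-2\mathrm i\pi\eta.
\]
The new value is $|\pi|^2z$ or $\pi^2\bar z$. With $P=\prod_l|\pi_l|^2$, the final value of $z/P$ is a product as on the left of \eqref{target}. Every such product with all $\varepsilon_l\in\{0,1\}$ can be obtained. The integer $\operatorname{Re}(\bar\rho^2z)$ is at most $P|\rho|^2$, with equality exactly when $z/P=\rho/\bar\rho$. Therefore
\begin{equation}\label{out}
(P|\rho|^2-1)-\operatorname{Re}(\bar\rho^2z)
\end{equation}
can be made negative if and only if the instance is satisfiable.

\emph{Step 2: a form system.} The number \eqref{out} is computed from an input $x_0=1$ by a program of polynomial length with instructions of the forms
\[
x_u=\pm x_v\pm x_w,\qquad x_u=\pm x_v,\qquad x_u\in\{0,x_v\}.
\]
Multiplications by integer constants are done by doubling and adding. At any time, only a bounded number of computed values are still needed.

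For an instruction of the first two kinds, let $f_u^0$ be its left side minus its right side, and let $f_u^1=0$. For the third kind, let $f_u^0=x_u$ and $f_u^1=x_u-x_v$. For the input, let $f_0^0=x_0$, and let $f_0^1$ be the output variable.

A selection containing a zero form has determinant $0$. In any other selection, the forms of the instructions are triangular with unit diagonal. The determinant is then $1$ if $f_0^0$ is selected, and it equals \eqref{out} if $f_0^1$ is selected. So the system is negative exactly when the instance is satisfiable.

\emph{Step 3: the networks.} Apply Lemma~\ref{forms}. In each form, the absolute values of the coefficients sum to at most three, and each is at most two. This gives the stated bounds on entries and complexes.

In both constructions, each variable accounts for a bounded number of species and reactions. For each instruction, form a bag containing the nodes of its own variable, of $x_0$, and of all earlier variables used by this or a later instruction. The output is the last variable, so these bags form a path decomposition of bounded width. Membership in coNP is Proposition~\ref{conp}.
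\end{pf}

\end{document}
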